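\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill\rule{.8ex}{.9ex}\par\medskip}
\newcommand{\proof}{\par\noindent{\bf Proof.} }
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\title{Prescribing the second H. Weyl curvature invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a closed manifold of dimension at least five, every smooth function is
the second H. Weyl curvature invariant $h_4$ of some Riemannian metric. In
dimension four the Gauss--Bonnet formula is the only restriction. The metric
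can be found uniformly close to any given metric and with the same volume
element. In particular, a closed connected manifold carries a metric with
$h_4>0$ if and only if its dimension is at least five, or it is
four-dimensional with positive Euler characteristic.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020).} 53C21, 53C23, 58J05.
\par\medskip\noindent
{\bf Keywords.} H. Weyl curvature invariants, Gauss--Bonnet curvature,
prescribed curvature, convex integration.

\section{Introduction and statement of the results}

Throughout, $M$ is a closed connected manifold of dimension $n\ge4$, and all
metrics and functions are smooth. The second H. Weyl curvature invariant, or
second Gauss--Bonnet curvature, of a metric with curvature tensor $R$ is
$$h_4=\|R\|^2-\|cR\|^2+\tfrac14(c^2R)^2 ,$$
where $c$ is the Ricci contraction and the norms are those of double forms.
For $n=4$ the Gauss--Bonnet formula reads $\int_Mh_4\,dv=8\pi^2\chi(M)$.

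Einstein metrics have $h_4\ge0$. This led Labbi \cite{L1} to propose
classifying the manifolds which carry a metric with $h_4>0$, as a possible
source of obstructions to Einstein metrics. He produced such metrics from
positive $p$-curvature and from Riemannian submersions, and showed that
their existence is preserved by surgeries of codimension at least five.
Hoelzel \cite{Ho} later proved a surgery theorem for general curvature
conditions. Botvinnik and Labbi \cite{BL} obtained metrics with positive
$\Gamma_2$-curvature, hence with $h_4>0$, on all $3$-connected non-string
manifolds of dimension at least nine with vanishing $\alpha$-invariant.

We complete this classification by solving the prescribed curvature
problem for $h_4$.

\medskip\noindent{\bf Theorem A.} {\sl Let $g_0$ be a metric and $f$ a
function on $M$. If $n=4$, assume that $\int_Mf\,dv_{g_0}=8\pi^2\chi(M)$.
Then, for every $\alpha\in(0,1)$, there are metrics $g$ arbitrarily close to
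$g_0$ in the $C^{0,\alpha}$ norm such that}
$$h_4(g)=f\qquad\text{and}\qquad dv_g=dv_{g_0}.$$

The hypothesis in dimension four is clearly necessary. The next two results
follow.

\medskip\noindent{\bf Theorem B.} {\sl If $n\ge5$, every function on $M$ is
the invariant $h_4$ of some metric. In particular $M$ carries metrics with
$h_4\equiv1$, with $h_4\equiv0$ and with $h_4\equiv-1$.}

\medskip\noindent{\bf Theorem C.} {\sl Let $n=4$. Every smooth density of
integral $8\pi^2\chi(M)$ equals $h_4(g)\,dv_g$ for some metric $g$. A function
$f$ equals $h_4(g)$ for some metric $g$ if and only if one of the following
holds:
\begin{enumerate}
\item $\chi(M)>0$ and $f$ is positive somewhere;
\item $\chi(M)=0$ and $f$ changes sign or vanishes identically;
\item $\chi(M)<0$ and $f$ is negative somewhere.
\end{enumerate}}

Thus the sign of $h_4$ gives no obstruction to Einstein metrics in dimensions
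$\ge5$, and in dimension four it gives nothing beyond Berger's condition on
$\chi(M)$. Theorem C is the four-dimensional counterpart of the converse to
the Gauss--Bonnet theorem for surfaces; see Kazdan--Warner \cite{KW} and the
survey \cite{Gl}.

The closest earlier results concern the scalar curvature. Lohkamp \cite{Lo}
showed that it can be lowered, approximately as prescribed, by $C^0$-small
deformations. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved this by
combining an oscillation of the first derivatives of the metric with a
smaller corrector, an idea which we also use. Wan \cite{Wa} and
Mahamat--Rifford \cite{MR} then obtained exact solutions by a conformal
correction. For the scalar curvature the deformation works in one direction
only, and the conformal equation is semilinear. Neither is the case for $h_4$.

In section 2 we express $h_4$ in terms of the level sets of a function. In
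section 3 we construct loops of second fundamental forms with prescribed
averages, following Gromov's convex integration \cite{Gr}. In section 4 we
make the curvature along the levels of a Morse function nondegenerate. In
section 5 we solve the equation up to an arbitrary power of the wavelength.
In section 6 we remove the remaining error by an iteration modelled on those
of Nash \cite{Na} and K\"all\'en \cite{Ka}. Theorems B and C are deduced in
section 7.

\section{The invariant $h_4$ along the levels of a function}

\subsection{Algebraic preliminaries}

Let $(V,\gamma)$ be a Euclidean space of dimension $m\ge3$. We write $S(V)$
for the symmetric bilinear forms, ${\cal C}(V)$ for the algebraic curvature
tensors, and $W(X)$ for the Weyl part of $X\in{\cal C}(V)$. Juxtaposition
denotes the exterior product of double forms \cite{L2}. Products of two
elements of $S(V)$ span ${\cal C}(V)$. We identify vectors with covectors and
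put $\pi_\eta=\eta\otimes\eta$, so that $\pi_\eta\pi_\eta=0$.

For a $(q,q)$ double form let $\tr\omega=c^q\omega/q!$. Then $h_4=\tr R^2$, and
$\tr b^q=q!\,\sigma_q(b)$ for $b\in S(V)$. The Einstein tensor
$T(X)=\frac12(c^2X)\gamma-cX$ is characterized by
$$\la T(X),b\ra=\tr(Xb).$$
The map $T:{\cal C}(V)\to S(V)$ is onto. Its kernel consists of the Weyl
tensors, and $\tr(KX)=\la K,X\ra$ for $X$ in this kernel.

\medskip\noindent{\bf Definition.} {\sl A tensor $K\in{\cal C}(V)$ is
{\rm good} if the quadratic form $P=T(K)$ is indefinite, that is, takes both
signs, and if moreover $W(K)\ne0$ when $m\ge4$.}

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] If $m\ge4$ and $K$ is good, then $X\mapsto(T(X),\tr(KX))$ maps
${\cal C}(V)$ onto $S(V)\oplus\R$.
\item[(b)] If $m\ge4$ and $B\in S(V)\setminus\R\gamma$, then
$b\mapsto W(Bb)$ has rank at least $3$.
\item[(c)] The set of good tensors is $m$-connected.
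\item[(d)] Let $K\in{\cal C}(V)$ and $\eta\neq0$. The set of $b$ such that
$K+\pi_\eta b$ is good is either empty, or connected with convex hull $S(V)$.
\end{enumerate}
\end{lemma}
\proof (a) is immediate from the description of $\ker T$.

(b) Let $e_i$ be an orthonormal eigenbasis of $B$ with eigenvalues
$\lambda_i$. For distinct $i,j,k,l$, the number
$X(e_i,e_k;e_j,e_k)-X(e_i,e_l;e_j,e_l)$ depends only on $W(X)$. For $X=Bb$ it
equals $(\lambda_k-\lambda_l)b_{ij}$. Choose four indices on which $\lambda$ is
not constant. At least three of the six pairs among them have
$\lambda_k\ne\lambda_l$, which gives three independent functionals of $b$.

(c) The indefinite forms deformation retract onto the nonzero traceless
forms. Hence they are homotopy equivalent to a sphere of dimension
$\frac12m(m+1)-2\ge m+1$. For $m\ge4$ the nonzero Weyl tensors are also
equivalent to a sphere of dimension at least $m+1$.

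(d) The form $T(\pi_\eta b)$ has $\eta$ in its kernel. On $\eta^\perp$ it equals
$|\eta|^2((\tr b')\gamma-b')$, where $b'=b|_{\eta^\perp}$. So varying $b$ leaves
$P\eta$ fixed and changes the block $Y=P|_{\eta^\perp}$ arbitrarily. There are
three cases.
If $P(\eta,\eta)=0\neq P\eta$, then $P$ is indefinite for all $Y$.
If $P\eta=0$, then $P$ is indefinite exactly when $Y$ is.
If $\pm P(\eta,\eta)>0$, then $P$ is indefinite exactly when a fixed translate
of $\pm Y$ has a negative eigenvalue.
Since $\dim\eta^\perp\ge2$, each of these sets of blocks is connected and has
full convex hull. By (b), the condition on the Weyl part removes at most an
affine subspace of codimension $\ge3$. \ppp

\subsection{A divergence formula}

Let $t$ be a function on $M$, let $U=\{dt\ne0\}$, and let $V=\ker dt$ on $U$.
From now on $m=n-1$. A metric $g$ is written locally on $U$ as
$N^2dt^2+\gamma$, with $N=1/|\nabla t|$. The levels have unit normal
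$\nu=N^{-1}\partial_t$ and second fundamental form $B=\partial_t\gamma/2N$. A hat
marks their intrinsic objects. By the Gauss equation,
$$K:=R|_V=\hat R-\tfrac12B^2 .$$
Elements of $S(V)$ are extended by zero on $\nu$. For fixed $\gamma$ and $\hat R$
we define
\begin{gather*}
p(B)=-2\tr(\hat RB)+\tfrac13\tr B^3,\qquad Z(B)=-2T(\hat R)-T(B^2),\\
\ell(B)=\tr\hat R^2+\tr(\hat RB^2)-\tfrac1{12}\tr B^4 .
\end{gather*}
Note that $\ell=0$ when $n=4$. For a function $p$ and a section $Z$ of $S(V)$, put
$${\cal D}(p,Z)=\dv(p\nu)+N^{-1}\hat\nabla^a\hat\nabla^b(NZ_{ab}).$$
The next formula is a version of the canonical decomposition of the Lovelock
Lagrangian \cite{TZ}, and $p$ is the usual boundary term \cite{My}.

\begin{lemma}\label{formula}
On $U$ we have $h_4={\cal D}(p(B),Z(B))+\ell(B)$.
\end{lemma}
\proof Let $\delta=\delta^{abc}_{def}$ be the generalized Kronecker symbol, and
let $R_\nu=R(\cdot,\nu;\cdot,\nu)$. The Codazzi equation gives
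$$h_4=\tr K^2+2\tr(KR_\nu)-2\delta\,\hat\nabla_aB_b^e\,\hat\nabla^dB_c^f .$$
Regard $B$ as an endomorphism, so that
$\nu(B)=-R_\nu-B\circ B-N^{-1}\hat\nabla^2N$. Together with the variation of
$\hat R$ under $\partial_t\gamma=2NB$, this gives
\begin{align*}
\nu(p)={}&2\tr\big(K(R_\nu+B\circ B+N^{-1}\hat\nabla^2N)\big)\\
&+2N^{-1}\delta\,\hat\nabla_a\hat\nabla^d(NB^e_b)B^f_c
+\delta\,\hat R_{ab}^{dg}B_g^eB_c^f .
\end{align*}
Since $T(\hat R)$ is divergence free, the Leibniz rule gives
\begin{align*}
\hat\nabla^a\hat\nabla^b(NZ_{ab})={}&-2\tr(K\hat\nabla^2N)
-2\delta\,\hat\nabla_a\hat\nabla^d(NB^e_b)B^f_c\\
&-2N\delta\,\hat\nabla_aB_b^e\,\hat\nabla^dB_c^f .
\end{align*}
As $\dv(p\nu)=\nu(p)+p\tr B$, we obtain
$$h_4-{\cal D}(p,Z)=\tr K^2-2\tr(K(B\circ B))
-\delta\,\hat R_{ab}^{dg}B_g^eB_c^f-p\tr B .$$
Expanding the Kronecker symbol of order four along one row yields
\begin{align*}
\tr(\hat RB^2)&=\tr B\,\tr(\hat RB)-\tr(\hat R(B\circ B))
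-\tfrac12\delta\,\hat R_{ab}^{dg}B_g^eB_c^f,\\
\tr B^4&=\tr B\,\tr B^3-3\tr(B^2(B\circ B)).
\end{align*}
Hence $h_4-{\cal D}(p,Z)=\tr K^2+2\tr(\hat RB^2)-\frac13\tr B^4=\ell$. \ppp

With $P=T(K)$, we have the expansions
\begin{equation}\label{exp}
\begin{split}
p(B+b)&=p(B)-2\la P,b\ra+\la B,T(b^2)\ra+\tfrac13\tr b^3,\\
Z(B+b)&=Z(B)-2T(Bb)-T(b^2),\\
\ell(B+b)&=\ell(B)+d\ell(b)+\tr(Kb^2)-\tfrac13\tr(Bb^3)-\tfrac1{12}\tr b^4 .
\end{split}
\end{equation}
So the quadratic terms contribute ${\cal Q}(b^2)$ to ${\cal D}(p,Z)+\ell$, where
\begin{equation}\label{Q}
\begin{split}
{\cal Q}(X)&={\cal D}\big(\la B,T(X)\ra,-T(X)\big)+\tr(KX)\\
&=-\nabla^i\nabla^jT(X)_{ij}+\tr(KX).
\end{split}
\end{equation}
To check the second equality, integrate against a test function $u$ and use
$\nabla^2u|_V=\hat\nabla^2u+\nu(u)B$.

\subsection{Slow and fast variations}

Let ${\cal M}$ be the set of metrics with volume element $dv=dv_{g_0}$. For
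$g\in{\cal M}$ and a traceless symmetric tensor $k$, the metric
$ge^k=g(e^k\cdot,\cdot)$ belongs to ${\cal M}$. The derivative of $h_4$ in the
direction $k$ is \cite{L3}
\begin{equation}\label{L}
Lk=\nabla^i\nabla^j(\Pi k)_{ij}+\la E,k\ra ,
\end{equation}
where $\la\Pi k,b\ra=-\tr(Rkb)$ for all symmetric $b$, and $E$ is a constant
multiple of $c^3R^2$. For $n=4$ the tensor $E$ is proportional to $g$, so
$\la E,k\ra=0$.

Let $\theta\in\R/\mathbb Z$. A bar denotes the mean in $\theta$, and
$\partial_\theta^{-1}$ denotes the primitive of mean zero. For $a\in S(V)$ let
$a^\circ=a-(\tr a)\pi_\nu$, which is traceless. Let $b(x,\theta)\in S(V_x)$ have
mean zero and compact support in $U$. For $\eps>0$ define
$$G(g,b,\eps)(x)=g\,e^{\eps a^\circ(x,\,t(x)/\eps)}\in{\cal M},
\qquad a=2N\partial_\theta^{-1}b .$$
This metric has the same normal direction as $g$. Its data along the levels are
$\gamma+O(\eps)$, $N+O(\eps)$, $\hat R+O(\eps)$ and $B+b+O(\eps)$.

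Apply Lemma \ref{formula} with $\partial_t$ replaced by
$\partial_t+\eps^{-1}\partial_\theta$. We have
$\dv(p\nu)=\partial_t(p\sqrt{\det\gamma})/(N\sqrt{\det\gamma})$, and the
denominator has not changed. Therefore $h_4(G)(x)=\Psi(x,t(x)/\eps)$, where
\begin{equation}\label{Psi}
\begin{split}
\Psi(g,b,\eps)&=(\eps N)^{-1}\partial_\theta\,p(B+b)+\partial_\theta\Psi_1
+{\cal G}(g,b)+\eps\Psi_2,\\
{\cal G}(g,b)&={\cal D}\big(p(B+b),Z(B+b)\big)+\ell(B+b).
\end{split}
\end{equation}
Here $\Psi_1,\Psi_2$ are polynomials in finitely many derivatives of $g$ and $a$.
Their coefficients are smooth in $(x,g,a,\eps)$ up to $\eps=0$, and both vanish
when $b=0$. Off the support of $b$ we have $\Psi=h_4(g)$.

For $n=4$, apply the Gauss--Bonnet formula to all translates of $b$ in $\theta$
and average. This gives
\begin{equation}\label{GB}
\int_M\overline\Psi\,dv=8\pi^2\chi(M).
\end{equation}

\section{Loops of second fundamental forms}

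By (\ref{Psi}), we need loops along which $p$ is constant and on which
$$\mm(B)=(B,Z(B),\ell(B))\in{\mathbb F}=S(V)\oplus S(V)\oplus\R$$
has a prescribed mean. When $n=4$, the components involving $\ell$ are omitted
throughout. A {\sl datum} is a quadruple $d=(x,\gamma,\hat R,B)$ over a point
$x\in U$. It is {\sl good} if $K=\hat R-\frac12B^2$ is good, and then $H$ denotes
the hyperplane $P^\perp\subset S(V)$. In the next two lemmas, ${\cal K}$ is a
compact set of good data and $d$ ranges over a neighbourhood of ${\cal K}$.

\begin{lemma}\label{beta}
Let $F(\beta)=(\beta,\beta^2,\tr\beta^3)\in H\oplus{\cal C}(V)\oplus\R$. There are
loops $\beta(d,\theta)\in H$ with $\overline{F(\beta)}=0$, and loops
$\psi_y(d,\theta)\in H$ depending linearly on $y\in H\oplus{\cal C}(V)\oplus\R$,
such that $\overline{dF_\beta(\psi_y)}=y$. They are smooth in $d$ and supported
in $0<\theta<\frac12$.
\end{lemma}
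\proof We first show that the convex hull of $F(H)$ is the whole space.
Suppose that $\la C,\beta\ra+\la Y,\beta^2\ra+s\tr\beta^3$ is bounded below on $H$.
In an eigenbasis of $P$, every form with zero diagonal lies in $H$, and some of
these have $\sigma_3\ne0$. Hence $s=0$, and then $\la Y,\beta^2\ra\ge0$ on $H$.

Let $\sigma$ be a plane on which $P$ is indefinite. Then $H$ contains forms
supported on $\sigma$ with determinant of either sign, so the sectional curvature
of $Y$ at $\sigma$ vanishes. Such planes form a nonempty open set. Hence $Y=0$,
and finally $C=0$.

Fix $d_0$ and choose finitely many points of $H$ whose images contain $0$ in the
interior of their convex hull. For each point, take a loop which is zero near
$\theta=0$ and stays at that point nearly all the time. Concatenating these loops
with suitable positive lengths gives $\overline{F(\beta)}=0$. For $d$ near $d_0$ we
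project the loops to the new $H$ and adjust the lengths smoothly.

The equation $\overline{F(\beta)}=0$ is preserved when $\beta$ is multiplied by a
scalar. So we may multiply finitely many such local families by a partition of
unity in $d$, and place them in disjoint subintervals of $(0,\frac12)$. For each
$d$, the resulting curve $F(\beta)$ lies in no affine hyperplane. Hence no nonzero
linear functional annihilates the image of $dF_{\beta(\theta)}$ for all $\theta$.
Choose $w\ge0$ in $C_c^\infty(0,\frac12)$, positive on the supports of the loops.
Then $\Gamma=\overline{w\,dF_\beta\,dF_\beta^*}$ is invertible, and we take
$\psi_y=w\,dF_\beta^*\Gamma^{-1}y$. \ppp

\begin{lemma}\label{small}
There are $\rho_0>0$ and smooth families of loops $\bb(d,\rho)$, $0\le\rho\le\rho_0$,
and $\bb'(d,v)$, $v\in\mathbb F$ small, with $\bb(d,0)=0$ and
$\bb'(d,0)=\bb(d,\rho_0)$. They are supported in $0<\theta<\frac12$. The curves
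$B+\bb$ and $B+\bb'$ consist of good points of the level set $\{p=p(B)\}$, and
$$\overline{\mm(B+\bb)}=\mm(B),\qquad \overline{\mm(B+\bb')}=\mm(B)+v .$$
\end{lemma}
\proof Put $b=\rho\tilde\beta$ with $\tilde\beta=\beta+\psi_y+\kappa P$. By (\ref{exp}),
the equation $p(B+b)=p(B)$ follows from
$$2\la P,\tilde\beta\ra=\rho\la B,T(\tilde\beta^2)\ra+\tfrac13\rho^2\tr\tilde\beta^3 .$$
For small $\rho$ this determines $\kappa$ smoothly. Moreover $\kappa=0$ when $\rho=0$
or $\beta+\psi_y=0$. Let $\Phi(d,\rho,y)$ be the mean of
$$\Big({\rm pr}_H\tilde\beta,\ T(\tilde\beta^2),\
\tr(K\tilde\beta^2)-\tfrac\rho3\tr(B\tilde\beta^3)-\tfrac{\rho^2}{12}\tr\tilde\beta^4,\
\tr\tilde\beta^3\Big).$$
At $\rho=0$, $y=0$, the map $\Phi$ vanishes and is a submersion in $y$, by Lemmas
\ref{beta} and \ref{alg}(a). Restrict $y$ to the orthogonal complement of the
kernel of this derivative. The implicit function theorem then solves $\Phi=v'$
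smoothly, for all small $\rho$ and $v'$.

For $\rho>0$, the mean of the equation above expresses the $P$-component of
$\bar b$ through $\Phi$, with a nonzero coefficient on its last entry. By
(\ref{exp}), $\overline{\mm(B+b)}-\mm(B)$ is then the image of $\Phi$ under a linear
isomorphism. This gives both families. \ppp

\begin{lemma}\label{ample}
Fix $\gamma$ and $\hat R$, and let $\Sigma$ be a connected component of the set of
good points in a level set of $p$. Then the convex hull of $\mm(\Sigma)$ is $\mathbb F$.
\end{lemma}
\proof Let $\Sigma'\supset\Sigma$ be the component of the part of the level set where
$P$ is indefinite. It is a smooth hypersurface, since $dp=-2P$. For $m\ge4$, Lemma
\ref{alg}(b) shows that $\{B:W(\hat R-\frac12B^2)=0\}$ is covered by countably many
submanifolds of codimension $\ge3$ in $S(V)$. Removing it leaves a dense connected
subset of $\Sigma'$. So $\Sigma$ is dense in $\Sigma'$.

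Suppose that $\phi=\la C,\mm\ra$ is bounded below on $\Sigma$, and hence on $\Sigma'$.
Let $B\in\Sigma'$, and let $P(\eta,\eta)=0\ne P\eta$. Along the line $B+s\pi_\eta$, both
$p$ and $P\eta$ are constant. So $P$ stays indefinite and the whole line lies in
$\Sigma'$. Since $\pi_\eta\pi_\eta=0$, the function $\phi$ is affine on this line.
Therefore $d\phi_B(\pi_\eta)=0$.

Thus the quadratic form $\eta\mapsto d\phi_B(\pi_\eta)$ vanishes on the null cone of
the indefinite form $P$, and is a multiple of $P$. It follows that $\phi$ is constant
on $\Sigma'$. The loops $\bb'$ of Lemma \ref{small} now force $C=0$. \ppp

The last lemma of this section is an approximate form of the fundamental lemma
of convex integration \cite{Gr}.

\begin{lemma}\label{loops}
Let ${\cal E}\to Y$ be a submersion with a section $\sigma$, and let $F$ be a
fibre-preserving map from ${\cal E}$ to a vector bundle over $Y$. Assume that, for
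each $y$, the image of the component of $\sigma(y)$ in ${\cal E}_y$ has the whole
fibre as convex hull. Let $v$ be a section equal to $F\circ\sigma$ outside a compact
set $C$, and let $O$ be a neighbourhood of $C$.

Then, for every $\tau>0$, there is a smooth family of loops $c(y,\theta)\in{\cal E}_y$
with $|\overline{F(c)}-v|<\tau$. It equals $\sigma(y)$ for $\theta$ near $0$ and for
$y$ outside a compact subset of $O$. Its other values lie in a compact set
independent of $\tau$.
\end{lemma}
\proof For $y_0\in C$, choose finitely many points in the component of $\sigma(y_0)$
whose images contain $v(y_0)$ in the interior of their convex hull. Join them to
$\sigma(y_0)$ by paths, and extend these paths to the nearby fibres. Run out along
each path, wait at its end, and return along it. With suitable waiting times we get
loops whose $F$-mean is exactly $v$ near $y_0$. They can be contracted to $\sigma$
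along the paths.

Cover $C$ by finitely many such neighbourhoods $O_j\Subset O$, with loops $c_j$.
Take a partition of unity $\chi_0,\dots,\chi_J$ with $\chi_0=0$ on $C$ and
$\supp\chi_j\subset O_j$ for $j\ge1$. Put $c_0=\sigma$. Use the contraction to modify
$c_j$ off $\supp\chi_j$, so that it equals $\sigma$ outside a compact subset of $O_j$.
Concatenate the $c_j$ with lengths $(\chi_j+\tau')/(1+(J+1)\tau')$. The $F$-mean is
then $v+O(\tau')$. \ppp

\section{Preparation of the metric}

We need a curvature tensor which is good on all hyperplanes, for use near the
critical points of $t$.

\begin{lemma}\label{model}
For each real number $f_0$ there are $R_0\in{\cal C}(\R^n)$ and a traceless
$A\in S(\R^n)$ such that $\tr R_0^2=f_0$, the restriction of $R_0$ to every
hyperplane is good, and $\Pi A$ is positive definite.
\end{lemma}
\proof On $\R^4=\mathbb H\subset\R^n$, let $J_1,J_2,J_3$ be left multiplication by
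$i,j,k$, with associated $2$-forms $\omega_1,\omega_2,\omega_3$. Let
$A={\rm diag}(1,1,-1,-1)$, which commutes with $J_1$ and anticommutes with $J_2,J_3$.
Extend all of these by zero. The tensor
$W_0=\omega_2\otimes\omega_2-\omega_3\otimes\omega_3$ is a Weyl tensor. With $g$ the
Euclidean metric, put $R_0=s_1W_0+s_2\,gA$. Then
$$\tr R_0^2=s_1^2\|W_0\|^2-4(n-2)(n-3)s_2^2,$$
which equals $f_0$ for suitable $s_1,s_2>0$. Put $s=(n-3)s_2$.

Let $\xi$ be a unit vector with $\R^4$-component $\sqrt r\,u$, where $u\in\R^4$ is a
unit vector, and let $a=A(u,u)$. For a unit vector $\eta\perp\xi$, the form
$P=T(R_0|_{\xi^\perp})$ satisfies
$$P(\eta,\eta)=s_1W_0(\xi,\eta;\xi,\eta)-s\big(A(\xi,\xi)+A(\eta,\eta)\big).$$
Its values at $J_1u$, $J_2u$, $J_3u$ are
$$-sa(1+r),\qquad sa(1-r)+s_1r,\qquad sa(1-r)-s_1r .$$
If $r>0$, both signs occur among them. If $r=0$, then $P=-sA$ is indefinite.

Let $n\ge5$. Then $\xi^\perp$ contains $e_i=J_iu$, $i=1,2,3$, and a further
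orthogonal unit vector $e_4$ whose $\R^4$-component is $\kappa u$. The sectional
curvatures of $R_0$ satisfy
$$K_{12}+K_{34}-K_{13}-K_{24}=-2s_1(1+\kappa^2)\ne0 .$$
Hence $W(R_0|_{\xi^\perp})\neq0$.

Finally, $J_2AJ_2^*=J_3AJ_3^*$ implies $\tr(W_0Ab)=0$ for all $b$. Therefore
$(\Pi A)(\xi,\xi)=-2s\,\sigma_2(A|_{\xi^\perp})=s(4-2|A\xi|^2)>0$. \ppp

\begin{proposition}\label{prep}
There are a metric $g\in{\cal M}$ arbitrarily $C^1$-close to $g_0$, a Morse function
$t$, and an open ball $D$ containing its critical points, such that:
\begin{enumerate}
\item[(i)] On $\overline D$ we have $h_4(g)=f$, the restriction of $R$ to every
hyperplane is good, and there is a traceless tensor $S_0$ with $\Pi S_0>0$.
\item[(ii)] $K$ is good everywhere on $U$.
\item[(iii)] If $n=4$, the levels of $t$ are connected. There is an open box
$Q\Subset D\cap U$ with $t(M\setminus D)\subset t(Q)$, such that for each
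$p_0\in C_c^\infty(Q)$ there is a section $B'$ of $S(V)$ with $p(B')=p(B)+p_0$,
with $\hat R-\frac12B'^2$ good, and with $B'=B$ outside $Q$.
\end{enumerate}
\end{proposition}
\proof {\sl Step 1.} Choose coordinates $y$ centred at a point $x_0$, with $dv=dy$
and $g_0={\rm Id}+O(|y|^2)$. Take $R_0,A$ from Lemma \ref{model} with $f_0=f(x_0)$.
Let $g_*={\rm Id}+O(|y|^2)$ have determinant one and curvature $R_0$ at the origin.
Let $A_*$ be the $g_*$-traceless part of $A$.

On $|y|\le\rho$ consider $h_4(g_*e^{\varphi A_*})=f$ with $\varphi=\rho^2u(y/\rho)$.
As an equation for $u$ on the unit ball it is smooth in $\rho$. At $\rho=0$ it has the
solution $u=0$, with elliptic linearization $\la\Pi A,\nabla^2u\ra$. The implicit
function theorem in $C^{2,1/2}$, with zero boundary values, gives a solution for small
$\rho$ which tends to zero with $\rho$. It is smooth by elliptic regularity.

Write the new metric as $g_0e^k$, and multiply $k$ by a cutoff supported in
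$|y|<\rho$ and equal to one on $|y|\le\rho/2$. The resulting $g\in{\cal M}$ is
$O(\rho)$-close to $g_0$ in $C^1$. On $|y|\le\rho/2$ its curvature tends to $R_0$.
So (i) holds for $D=\{|y|<\rho/4\}$, with $S_0$ the traceless part of $A$.

\smallskip{\sl Step 2.} If $n\ge5$, take any Morse function and move its critical
points into $D$ by a diffeomorphism.

If $n=4$, take a Morse function with one minimum, one maximum, and critical values
ordered by index \cite{Mi}. Its levels are connected. Choose a gradient line from
the minimum to the maximum, and an open set $O\cong\R^4$ containing its closure and
all critical points. Choose a compact interval $I$ inside the open range of the
function, so long that every point with value outside the interior of $I$ lies in
$O$. Around the gradient line take a thin cube $I\times[-1,1]^3\subset O$ on which
the function is the first coordinate.

By the disc theorem, a diffeomorphism of $M$ takes this cube, the critical points
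and the two end caps into $D$, and is affine on the cube, sending its levels to
hyperplanes $y_1={\rm const}$. Let $t$ be the transported function and $Q$ the image
of the open cube.

On $Q$ we have $B=O(\rho)$, and $\hat R$ is close to $R_0|_V$. Fix $\eta$ with
$T(R_0|_V)(\eta,\eta)\ne0$. Given $p_0$, choose $0\le\zeta\le1$ with $\zeta=0$ on
$\supp p_0$ and $\zeta=1$ outside a compact subset of $Q$. Put $B'=\zeta B+s\pi_\eta$
on $Q$. The equation $p(B')=p(B)+p_0$ is affine in $s$, with slope bounded away from
zero, so it determines $s$. Where $\zeta\neq0$ we have $B'=O(\rho)$, and where
$\zeta=0$ we have $B'^2=0$. For small $\rho$ this proves (iii).

\smallskip{\sl Step 3.} We obtain (ii) without changing $g$ near $\overline D$. By
Lemma \ref{alg}(c) there is no obstruction to extending $K$, from a neighbourhood of
$\overline D$, to a good section $K_0$ over $U$. By a partition of unity,
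$$K_0-K=\sum_{j=1}^J\pi_{\eta_j}b_j ,\qquad \eta_j=d\varphi_j|_V .$$
Here $\varphi_j$ is a function on an open set $O_j\Subset M\setminus\overline D$ where
$\eta_j\neq0$, and $b_j$ has compact support in $O_j$.

Starting from $g^{(0)}=g$, we construct $g^{(j)}$ such that
$K(g^{(j)})+\sum_{i>j}\pi_{\eta_i}b_i$ is good. Put
$K'=K(g^{(j-1)})+\sum_{i>j}\pi_{\eta_i}b_i$. By Lemma \ref{alg}(d), we may apply Lemma
\ref{loops} to the set of $b$ with $K'+\pi_{\eta_j}b$ good, with $\sigma=b_j$,
$F={\rm id}$ and $v=0$. For small $\tau$ we subtract the mean from the resulting loops.
We get loops $c$ of mean zero, compactly supported in $O_j$, with
$K'+\pi_{\eta_j}c$ good. Put
$$g^{(j)}=g^{(j-1)}\exp\big(-2\lambda^{-2}(\partial_\theta^{-2}c)^\circ(x,\lambda\varphi_j)\big).$$
This changes the metric by $O(\lambda^{-1})$ in $C^1$, and changes $K$ by
$\pi_{\eta_j}c(x,\lambda\varphi_j)+O(\lambda^{-1})$. Taking $\lambda$ large completes
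the induction. \ppp

\section{Solutions up to an arbitrary order}

Fix $g,t,D$ as in Proposition \ref{prep}. Let $O_r$ be the union of the coordinate
balls of radius $r$ around the critical points. For $n\ge5$ we shall correct errors
through the mean of $\ell$. For $n=4$ this term is absent, and we use the following
lemma instead.

\begin{lemma}\label{four}
Let $n=4$ and let $C\subset U$ be compact. Let $\omega\in C_c^\infty(U)$ have integral
one over each level $\{t=s\}$, for $s$ in an interval containing $t(C)$. For each
small $\tau>0$ there is a compact set $C_\tau\subset U$ with the following property.
Every function $e$ supported in $C$ with $\int e\,dv=0$ can be written
$$e={\cal D}\big(m_e(t)\omega+p_1,\ z\big),\qquad m_e(s)=\int_{\{t\le s\}}e\,dv,$$
where $p_1,z$ are supported in $C_\tau$. For fixed $e$ we have $\sup|p_1|=O(\tau)$,
and $\supp p_1$ stays in a fixed compact subset of $U$.
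\end{lemma}
\proof By the divergence theorem, $e'=e-\dv(m_e(t)\omega\nu)$ has integral zero over
every sublevel set. Hence $Ne'$ has integral zero on every level.

Let $c$ be a critical value other than the extrema. For small $\tau$, the flow of
$\partial_t$ gives product coordinates $(t,y)$ over $(c-\tau,c+2\tau)$ near the
relevant part of $C\cup\supp\omega$. Write $e'dv=\tilde e\,dt\,dy$. Choose $\zeta(t)$
supported in $(c-\tau,c+\tau)$ and equal to one near $c$. Choose $\psi(t)\geq0$
supported in $(c+\tau,c+2\tau)$ with integral one. Put
$$e_c(y)=\int\zeta\tilde e\,dt,\qquad
p_1\sqrt{\det\gamma}=\int_{c-\tau}^t(\zeta\tilde e-\psi e_c)\,dt .$$
Then $p_1=O(\tau)$. Subtracting $\dv(p_1\nu)$ replaces $\tilde e$ by
$(1-\zeta)\tilde e+\psi e_c$, which still has integral zero on every level.

After doing this at each such critical value, the remainder $e''$ is supported over
a compact set of regular values which is independent of $e$. The corresponding levels
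are closed and connected. Solve $\hat\nabla^a\hat\nabla_a\varphi=Ne''$ on each of them
with $\varphi$ of integral zero, and put $z=\varphi\gamma/N$. \ppp

\begin{proposition}\label{formal}
For every $q$ there are metrics $G_\eps\in{\cal M}$, defined for small $\eps>0$, with
$$\|h_4(G_\eps)-f\|_{C^0}=O(\eps^q),\qquad
\|G_\eps-g\|_{C^j}=O(\eps^{1-j})\quad(j\ge0).$$
They converge smoothly to $g$ near the critical points. Outside any neighbourhood of
these points, their data $(x,\gamma,K)$ stay in a compact set on which $K$ is good.
The components $R(V,V;V,\nu)$ of their curvature are uniformly bounded.
\end{proposition}
\proof {\sl Step 1: the leading loops.} Put $e=f-h_4(g)$, which is supported in
$M\setminus D$. We choose $B',z,l$ such that $\hat R-\frac12B'^2$ is good, the sections
$B'-B$, $z$, $l$ have compact support in $U$, and
$${\cal D}\big(p(B')-p(B),z\big)+l=e .$$
For $n\ge5$ take $B'=B$, $z=0$ and $l=e$. For $n=4$ we have $\int e\,dv=0$, and we apply
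Lemma \ref{four} with $\omega$ supported in $Q$. The term $m_e(t)\omega$ is realized by
Proposition \ref{prep}(iii). For small $\tau$, the term $p_1$ is realized by a further
small change of $B'$ in the direction of the gradient of $p$.

Choose $r$ so small that $O_{3r}\subset D$ misses these supports, and that the
Dirichlet problem for the elliptic operator $\varphi\mapsto L(\varphi S_0)$ is uniquely
solvable on $O_{2r}$. Let $C_*\subset U$ be a compact set containing $M\setminus O_r$.
If $n=4$, we also require $C_*$ to contain $\supp\omega\cup C_\tau$, for some choice of
$\omega,\tau$ in Lemma \ref{four} with $C=M\setminus O_r$. Choose
$\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $C_*$. Apply Lemma
\ref{small} to the data $d(x)=(x,\gamma,\hat R,B')$, $x\in\supp\chi$.

Put $v=(B,Z(B)+z,\ell(B)+l)$. By Lemma \ref{ample}, we may apply Lemma \ref{loops} to
the good parts of the level sets $\{p=p(B')\}$, with $\sigma=B'$ and $F=\mm$. We get
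loops which are constant on $O_{2r}$ and whose $\mm$-mean is as close as we wish to
$2v-\mm(B')$. Run them during $\frac12\le\theta\le1$. During $0\le\theta\le\frac12$ use
$B'+\bb(d,\rho_0\chi)$.

The total $\mm$-mean differs from $v$ by a small error supported in
$M\setminus O_{2r}$. There $\chi=1$, and we cancel the error exactly by using $\bb'$ in
place of $\bb$. Write the resulting loops as $B+b$. They are good, $b$ is supported in
$\supp\chi$, and
\begin{equation}\label{relaxed}
\bar b=0,\qquad\partial_\theta\,p(B+b)=0,\qquad\overline{{\cal G}(g,b)}=f .
\end{equation}

{\sl Step 2: two linear problems.} We consider variations $(k,\dot b)$ of $(g,b)$,
with $k$ traceless and with $\dot b$ of mean zero and supported in $\supp\chi$.

(A) {\sl For any function $w(x,\theta)$ of mean zero supported in $\supp\chi$, there is
a variation with $k=0$ which changes $\partial_\theta p(B+b)$ by $w$.}

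Let $P_\theta=T(\hat R-\frac12(B+b)^2)$, $H_\theta=P_\theta^\perp$ and
$n_\theta=P_\theta/|P_\theta|^2$. The variation
$-\frac12(\partial_\theta^{-1}w)n_\theta$ has the required effect, but its mean may be
nonzero. For $y\in S(V)$, the variation
${\rm pr}_{H_\theta}y+\la y,\bar n\ra n_\theta$ does not affect $\partial_\theta p$. Its
mean is a symmetric linear function of $y$, with quadratic form
$\overline{|{\rm pr}_{H_\theta}y|^2}+\la y,\bar n\ra^2$. If the first term vanishes and
$y\ne0$, then $y=u(\theta)P_\theta$ with $u$ nowhere zero, so
$\la y,\bar n\ra=\bar u\ne0$. The form is therefore positive definite, and a unique $y$
corrects the mean.

(B) {\sl For any function $w(x)$, of integral zero if $n=4$, there is a variation which
leaves $\partial_\theta p(B+b)$ unchanged and changes $\overline{\cal G}$ by $w$.}

Solve $L(\varphi S_0)=w$ on $O_{2r}$. Put $k=\zeta\varphi S_0$, where
$\zeta\in C_c^\infty(O_{2r})$ equals one on $O_r$. On $O_{2r}$ we have $B'=B$ and
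$b=\bb(d,\rho_0\chi)$. We vary $b$ by keeping this formula as the metric varies. By
Lemmas \ref{small} and \ref{formula}, $\partial_\theta p$ remains zero and
$\overline{\cal G}$ remains equal to $h_4$ on $O_{2r}$. So $\overline{\cal G}$ changes by $Lk$.

The remainder $w-Lk$ is supported in $M\setminus O_r$, and has integral zero if $n=4$.
Write it as ${\cal D}(\dot p,\dot z)+\dot l$ with all terms supported in $C_*$. For
$n\ge5$ take $\dot p=0$ and $\dot z=0$; for $n=4$ use Lemma \ref{four}. The variation
$-\frac12\dot p\,n_\theta$ changes $p$ by $\dot p$. Adding a derivative of $\bb'$ with
respect to its second argument, we make the change of $\overline\mm$ equal to
$(0,\dot z,\dot l)$. This proves (B).

\smallskip{\sl Step 3: induction.} By (\ref{Psi}) and (\ref{relaxed}),
$\Psi(g,b,\eps)-f=w+O(\eps)$ with $\bar w=0$. All remainders here are taken in
$C^\infty(M\times\R/\mathbb Z)$. Suppose that we have
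$(g_\eps,b_\eps)=(g,b)+O(\eps)$, smooth in $\eps$, with
$$\Psi(g_\eps,b_\eps,\eps)-f=\eps^jw+O(\eps^{j+1}).$$

If $\bar w=0$, then $w$ is supported in $\supp\chi$, because $\Psi$ is independent of
$\theta$ elsewhere. Add to $b_\eps$ the term $\eps^{j+1}\dot b$, where $\dot b$ solves
(A) for $-Nw$. By (\ref{Psi}), the error becomes $O(\eps^{j+1})$.

If $\bar w\neq0$, then $j\ge1$. For $n=4$ we have $\int\bar w\,dv=0$ by (\ref{GB}).
First add $\eps^j$ times the solution of (B) for $-\bar w$, exponentiating the
variation of the metric. The singular term in (\ref{Psi}) changes by $O(\eps^j)$, and
its mean is zero. So the error remains $O(\eps^j)$, now with leading coefficient of
mean zero, and the previous case applies.

After finitely many steps put $G_\eps=G(g_\eps,b_\eps,\eps)$. Its tensor $K$ is
$\hat R-\frac12(B+b)^2+O(\eps)$. The components $R(V,V;V,\nu)$ involve only tangential
derivatives of its second fundamental form, so they are bounded. The other assertions
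follow from the definition of $G$. \ppp

\section{Proof of Theorem A}

We fix the family $G_\eps$ for an order $q$ which depends only on $n$ and is chosen
below. Call a metric in ${\cal M}$ {\sl admissible} if it lies within $C^2$-distance
$\eps^2$ of $G_\eps$ for some sufficiently small $\eps$. Admissible metrics are
uniformly positive and uniformly bounded in $C^1$. They are $C^2$-close to the prepared
metric near the critical points, and they satisfy the last two assertions of
Proposition \ref{formal} uniformly.

In the next two lemmas, $g$ is an admissible metric, $\mu\ge1$, and
\begin{equation}\label{mu}
\|g\|_{C^j}\le C_j\mu^{j/10}\qquad\text{for all }j .
\end{equation}
For tensors on $M$ or on $M\times\R/\mathbb Z$ put
$\|u\|_j=\max_{i\le j}\mu^{-i}\|u\|_{C^i}$. Constants $C$ may depend on $j$ and on the
constants in the hypotheses, but not on $g$ or $\mu$.

\begin{lemma}\label{elliptic}
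For a fixed small $s>0$, there are a traceless tensor $S$ and a section $X$ of
${\cal C}(V)$ vanishing on $O_{2s}$, with $\|S\|_j+\|X\|_j\le C\mu$, such that
$${\cal A}\varphi=L(\varphi S)+{\cal Q}(\varphi X)$$
has a linear right inverse with $\|{\cal A}^{-1}w\|_j\le C\mu^n\|w\|_{j+1}$. If $n=4$,
this inverse is defined on the functions of integral zero.
\end{lemma}
\proof By (\ref{Q}) and (\ref{L}),
$${\cal A}\varphi=\nabla^i\nabla^j(\varphi\,{\sf a}_{ij})+{\sf c}\varphi,\qquad
{\sf a}=\Pi S-T(X),\qquad{\sf c}=\la E,S\ra+\tr(KX).$$
Near the critical points, the $g$-traceless part of $S_0$, still denoted $S_0$,
satisfies $\Pi S_0>0$. On $U$ put $S_1=-P^\circ/|P|^2$. Then $(\Pi S_1)(\nu,\nu)=1$. The
components $(\Pi S_1)(\nu,V)$ are bounded, because they involve only $R(V,V;V,\nu)$.

Choose $X_1$ so that the restriction of $\Pi S_1-T(X_1)$ to $V$ is a large fixed
multiple of $\gamma$. This tensor is then bounded and uniformly positive definite. If
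$n\ge5$, Lemma \ref{alg}(a) lets us also require
$\la E,S_1\ra+\tr(KX_1)=-\Lambda$, for a given constant $\Lambda$.

Take $0\le\psi\le1$ equal to zero on $O_{2s}$ and to one outside $O_{3s}$. Put
$S=(1-\psi)S_0+\psi S_1$ and $X=\psi X_1$. Then ${\sf a}$ is bounded and uniformly
positive definite, with constants independent of $s$ and $\Lambda$. For $n\ge5$ we have
${\sf c}=(1-\psi)\la E,S_0\ra-\psi\Lambda$, and for $n=4$ we have ${\sf c}=0$. All these
tensors are polynomials of degree at most two in $R$, with coefficients smooth in
$(x,g,K)$. So (\ref{mu}) gives the bounds on $S$ and $X$, and also
$\|{\sf a}\|_j+\|{\sf c}\|_j\le C$.

The adjoint ${\cal A}^*u=\la{\sf a},\nabla^2u\ra+{\sf c}u$ is uniformly elliptic and has
uniformly bounded coefficients in fixed charts.

Let $n\ge5$. Choose a positive function $u_0$ equal to $2-|y|^2/(9s^2)$ on each ball of
$O_{3s}$. For small $s$ we have ${\cal A}^*u_0\le-1$ on $O_{3s}$. For large $\Lambda$ the
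same holds on the rest of $M$. The maximum principle gives
$\sup|u|\le C\sup|{\cal A}^*u|$. Since the index is zero, ${\cal A}$ is bijective. By
duality, $\|\varphi\|_{L^1}\le C\|{\cal A}\varphi\|_{C^0}$.

Let $n=4$. We use the weak Harnack inequality of Krylov and Safonov
\cite[Theorem 9.22]{GT}. It bounds an $L^{p}$ mean of a nonnegative function $u$ on a
ball by $C(\inf u+\sup|{\cal A}^*u|)$, where $p>0$ and $C$ depend only on the ellipticity
and on the bounds for the coefficients. Apply it to $u-\min u$ and to $\max u-u$ along
chains of balls, and add the results. This gives
$$\max u-\min u\le C\sup|{\cal A}^*u| .$$
So $\ker{\cal A}^*$ consists of the constants. By the maximum principle, no nonzero
constant lies in the range of ${\cal A}^*$. Hence every function $F$ can be written
${\cal A}^*u+F_0$ with $F_0$ constant, and then $|F_0|\le\sup|F|$. It follows that
${\cal A}$ is bijective on the functions of integral zero. For such $\varphi$ we have
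$\int\varphi F=\int u\,{\cal A}\varphi$, so the same $L^1$ bound holds.

In both cases, the interior Schauder estimates on balls of radius $1/\mu$ give
$\|\varphi\|_j\le C(\|{\cal A}\varphi\|_{j+1}+\mu^n\|\varphi\|_{L^1})$. \ppp

\begin{lemma}\label{step}
There is an integer $\kappa=\kappa(n)\ge1$ with the following property. Let
$\eps=\mu^{-\kappa}$ and $0<\delta\le\eps$, and suppose that
$\|h_4(g)-f\|_j\le C_j\delta^2\eps$ for all $j$. Then, for every $q'$, there is
$G\in{\cal M}$ with
$$\|h_4(G)-f\|_{C^0}\le C\eps^{q'+1},\qquad\|G-g\|_{C^j}\le C\delta\eps^{-j}.$$
The constants may depend on $q'$, but not on $\delta$.
\end{lemma}
\proof We look for $G=G(ge^{\delta^2k},\delta b,\eps)$. The unknown is $u=(b,k)$, where
$b$ has mean zero and vanishes on $O_s$, and $k(x)$ is traceless. With $\Psi$ and $N$
computed for $(ge^{\delta^2k},\delta b,\eps)$, define
$${\cal E}(u)=\Big(\eps\delta^{-1}N\partial_\theta^{-1}(\Psi-\overline\Psi),\
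\delta^{-2}(\overline\Psi-f)\Big).$$
Expand (\ref{Psi}) in powers of $\delta$. The terms of $\Psi$ which are linear in $b$ have
mean zero, since their coefficients do not depend on $\theta$. Using (\ref{exp}),
(\ref{Q}), (\ref{L}) and $\delta\le\eps$, we obtain
\begin{gather*}
{\cal E}(u)={\cal E}^0(u)+\big(0,\delta^{-2}(h_4(g)-f)\big)+\eps\Phi(u),\\
{\cal E}^0(b,k)=\big(-2\la P,b\ra,\ Lk+{\cal Q}(\overline{b^2})\big).
\end{gather*}
By Taylor's formula, $\Phi$ is built from $\partial_\theta^{-1}$, means, and polynomials
of bounded degree in boundedly many derivatives of $g,b,k$. The coefficients are smooth
in the undifferentiated variables and in $\eps$, $\delta$, $\delta/\eps$. Hence there is an
integer $c=c(n)$ such that, for $u,u'$ in a bounded set of $\|\cdot\|_{j+c}$,
$$\|\Phi(u)\|_j\le C\mu^c,\qquad\|\Phi(u)-\Phi(u')\|_j\le C\mu^c\|u-u'\|_{j+c}.$$
We enlarge $c$ a finite number of times below.

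Take $\beta,\psi_y$ from Lemma \ref{beta} for the data $(x,\gamma,K,0)$, $x\notin O_s$.
Let $\zeta$ be a cutoff equal to zero on $O_s$ and to one outside $O_{2s}$. Put
$u_0=(\zeta\beta,0)$. Then ${\cal E}^0(u_0)=0$, so $\|{\cal E}(u_0)\|_j\le C\mu^c\eps$.

We construct a right inverse ${\cal R}$ of the derivative of ${\cal E}^0$ at $u_0$. Let
$(w_1,w_2)$ be given, where $w_1$ has mean zero and vanishes on $O_s$, and where
$\int w_2\,dv=0$ if $n=4$. Put
\begin{gather*}
b_1=-\frac{w_1P}{2|P|^2},\qquad
\varphi={\cal A}^{-1}\big(w_2-{\cal Q}(2\overline{\zeta\beta b_1})\big),\\
{\cal R}(w_1,w_2)=\big(b_1+\psi_{(0,\varphi X,0)},\ \varphi S\big).
\end{gather*}
This is a right inverse because $\zeta=1$ on $\supp X$. For $n=4$ it is well defined
because ${\cal Q}$ is a divergence. Lemma \ref{elliptic} gives
$\|{\cal R}w\|_j\le C\mu^c\|w\|_{j+c}$. Every value of ${\cal E}$ satisfies the
conditions on $(w_1,w_2)$, by (\ref{GB}) when $n=4$.

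Define $u_{i+1}=u_i-{\cal R}{\cal E}(u_i)$ and $\Delta_i=u_{i+1}-u_i$. Since ${\cal E}^0$
is quadratic,
$$\|{\cal E}(u_{i+1})\|_j\le C\mu^c\big(\eps+\|u_i-u_0\|_{j+c}+\|\Delta_i\|_{j+c}\big)
\|\Delta_i\|_{j+c}.$$
Take $\kappa=8c$, so that $\mu^{4c}\eps=\eps^{1/2}$. By induction on $i$, for all $j$
simultaneously,
$$\|u_i-u_0\|_j\le C_{i,j}\mu^{2c}\eps,\qquad
\|{\cal E}(u_i)\|_j\le C_{i,j}\mu^c\eps^{1+i/2}.$$
Finally $\Psi-f=\delta(\eps N)^{-1}\partial_\theta{\cal E}_1+\delta^2{\cal E}_2$. So $u=u_i$
gives the first estimate when $i$ is large in terms of $q'$. The second follows from the
definition of $G$, since $\mu\le1/\eps$. \ppp

\noindent{\bf End of the proof of Theorem A.} Let $q\ge q_0=400\kappa$. Say that a metric
$g\in{\cal M}$ satisfies ${\rm H}(\lambda,q)$ if
$$\|h_4(g)-f\|_{C^0}\le\lambda^{-q},\qquad\|g\|_{C^{2q}}\le\lambda^{2q}.$$
Use Proposition \ref{formal} with order $q_0+1$. Then $G_{1/\lambda_0}$ satisfies
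${\rm H}(\lambda_0,q_0)$ for all large $\lambda_0$.

{\sl Claim.} For each $q\geq q_0$ there is $\Lambda(q)$ with the following property. Suppose
that $\lambda\ge\Lambda(q)$, that $g$ satisfies ${\rm H}(\lambda,q)$, and that the
$C^2$-ball of radius $\lambda^{-3}$ about $g$ in ${\cal M}$ consists of admissible metrics.
Then, for $q'=q$ or $q'=q+1$ as we choose, there is a metric $G$ satisfying
${\rm H}(\lambda^{20\kappa},q')$ and
\begin{equation}\label{dist}
\|G-g\|_{C^j}\le\lambda^{20\kappa j+1-q/8}\qquad(j\le2q).
\end{equation}

To prove this, apply to $g$ the standard smoothing operator at frequency $\lambda^2$
\cite{Na}, and rescale the result conformally so that it lies in ${\cal M}$. We get a
metric $g'$ with
$$\|g'\|_{C^j}\le C_j\lambda^{2j}\quad(j\ge0),\qquad
\|g'-g\|_{C^j}\le C(q)\lambda^{2j-2q}\quad(j\le2q),$$
where the $C_j$ do not depend on $q$. For large $\lambda$, the metric $g'$ is admissible
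and $\|h_4(g')-f\|_{C^0}\le2\lambda^{-q}$. Also
$\|h_4(g')-f\|_{C^{2j}}\le C_j\lambda^{4j+8}$. Interpolation gives
$$\|h_4(g')-f\|_{C^j}\le C_j\lambda^{2j+4-q/2}.$$
So Lemma \ref{step} applies to $g'$ with $\mu=\lambda^{20}$, $\eps=\lambda^{-20\kappa}$ and
$\delta=\lambda^{-q/8}$. The metric $G$ which it produces has the required properties once
$\lambda$ is large enough to absorb the constants. The claim is proved.

Now start from $g^{(0)}=G_{1/\lambda_0}$ and apply the claim repeatedly, with
$\lambda_{i+1}=\lambda_i^{20\kappa}$. Take $q_{i+1}=q_i+1$ if
$\lambda_{i+1}\ge\Lambda(q_i+1)$, and $q_{i+1}=q_i$ otherwise. By (\ref{dist}), the $i$-th
step moves the metric by at most $\lambda_i^{-3}$ in $C^2$. Since
$\sum\lambda_i^{-3}\le\lambda_0^{-2}$, the admissibility hypothesis holds at every step.

We have $q_i\to\infty$, so (\ref{dist}) shows that the metrics $g^{(i)}$ converge in every
$C^j$. The limit is a smooth metric in ${\cal M}$ with $h_4=f$. It lies within
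$\lambda_0^{-2}$ of $G_{1/\lambda_0}$ in $C^2$. By interpolation, $G_{1/\lambda_0}$ lies
within $O(\lambda_0^{\alpha-1})$ of the prepared metric in $C^{0,\alpha}$. The prepared
metric is as $C^1$-close to $g_0$ as we wish, and Theorem A follows. \ppp

\section{Proof of Theorems B and C}

Theorem B is Theorem A for an arbitrary $g_0$. For the first assertion of Theorem C, choose
any $g_0$, write the density as $f\,dv_{g_0}$, and apply Theorem A.

The conditions in the second assertion are necessary by the Gauss--Bonnet formula.
Conversely, each of them allows us to choose a positive smooth density $dv$ with
$\int f\,dv=8\pi^2\chi(M)$. A conformal change of any metric gives a metric $g_0$ with this
volume element, and Theorem A applies. \ppp

\noindent{\bf Remarks.}
\begin{enumerate}
\item For the scalar curvature, the $C^0$-closure of the set of metrics with ${\rm scal}=f$
is the set of metrics with ${\rm scal}\ge f$ \cite{MR}. Theorem A shows that, for $n\ge5$,
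no upper or lower bound on $h_4$ is preserved under $C^0$ limits.
\item We do not know whether Theorem A holds for the higher invariants $h_{2k}$, $k\ge3$.
Lemma \ref{alg} uses the linearity of the Einstein tensor in the curvature, and the higher
Lovelock tensors are not linear.
\end{enumerate}

\end{document}
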